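\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\dima}{\dim_{\mathrm A}}
\newcommand{\dimq}{\dim_{\mathrm{qA}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Microsets of random self-affine fractals]{On microsets and Assouad dimension of random self-affine fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

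\begin{abstract}
We consider Galton-Watson fractals generated by an affine iterated function system whose translations are perturbed independently at every node, as in the model of Jordan, Pollicott and Simon. We determine their Assouad dimension, for arbitrary invertible contractions of $\rd$, whenever the pieces of the construction are able to overlap. It is almost surely an integer $\kappa$, given by the divergence of a series built from the linear parts. Every microset obtained by unbounded magnification lies in a bounded number of $\kappa$-planes, and some microset contains a $\kappa$-dimensional cube.

For dominated systems $\kappa$ is the first integer strictly above the Hausdorff dimension, capped at $d$. So, in contrast with the self-similar case, the Assouad dimension need not be as large as the support of the model allows, and it jumps as the survival probabilities vary. We also show that the quasi-Assouad dimension always equals the Hausdorff dimension.
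\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Furstenberg \cite{Fur} proposed to study a compact set through the limits of its magnifications. We work with the variant used in \cite{Day}. Let $Q=[0,1]^d$.

\begin{defn}
A \emph{microset} of a compact set $F\subset\rd$ is a Hausdorff limit of non-empty sets $Q\cap\psi_n(F)$, where the $\psi_n$ are similarities with ratios at least $1$. We call it \emph{deep} if the ratios can be taken to tend to infinity.
\end{defn}

Write $N_r(F)$ for the least number of $r$-balls that cover $F$. The \emph{Assouad dimension} $\dima F$ is the infimum of those $s$ for which there is a $C$ with
\begin{equation}\label{eq:assouad}
N_r(F\cap B(x,R))\le C(R/r)^s\qquad\text{for all $x$ and all }0<r<R\le1 .
\end{equation}
It equals the largest Hausdorff dimension of a microset of $F$ \cite{Fur,KOR}. Requiring \eqref{eq:assouad} only for $r\le R^{1+\varepsilon}$, and then letting $\varepsilon\to0$, gives the \emph{quasi-Assouad dimension}. One has $\dimh F\le\dimq F\le\dima F$; see \cite{Fra}.

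For recursively constructed random sets, the Assouad dimension is expected to be as large as the construction permits. Fraser, Miao and Troscheit \cite{FMT} established this for separated random self-similar sets, one-variable random carpets and Mandelbrot percolation. Dayan \cite[Theorem 1.8]{Day} proved it for Galton-Watson fractals generated by similarities with the open set condition, where the Assouad dimension is the largest Hausdorff dimension of a set in the support. In all these results the answer depends only on which configurations have positive probability. The affine case is raised in \cite[Section 4.1]{Day}.

For affine maps with arbitrary linear parts, the Hausdorff dimension is understood once the translations are randomized. Falconer \cite{Fal88} computed it for almost every translation vector, under a bound on the norms. Jordan, Pollicott and Simon \cite{JPS} treated all invertible contractions by adding a small independent error at each node. Random subtrees were considered in \cite{FM}. Much less is known about the Assouad dimension. It has been computed for carpets, both deterministic and random \cite{Mac,FMT}, and for classes of planar sets with separation properties \cite{BKR,BKY,ABK}. To our knowledge it was not known for the model of \cite{JPS}, even in the plane.

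Here we compute it for overlapping systems in that model and in its Galton-Watson extension. The ambient dimension is arbitrary, and no irreducibility or domination is assumed.

\subsection{Some preparations}

\subsubsection{Affine Galton-Watson fractals}

Let $\Lambda$ be a finite set, and let $\varphi_i(x)=A_ix+t_i$ for $i\in\Lambda$, where $A_i\in GL_d(\mathbb R)$ and $\|A_i\|<1$. Let $W$ be a random subset of $\Lambda$ such that the numbers $p_i=\PP[i\in W]$ are positive and $\sum_ip_i>1$. For a finite word $w=w_1\dots w_n\in\Lambda^*$ put $A_w=A_{w_1}\cdots A_{w_n}$ and $p_w=p_{w_1}\cdots p_{w_n}$.

Let $T\subseteq\Lambda^*$ be the Galton-Watson tree with offspring distribution $W$. Thus $\emptyset\in T$, and the children of $w\in T$ are the words $wi$ with $i$ in an independent copy of $W$. The choice $W=\Lambda$ gives the full tree. We write $T_n=T\cap\Lambda^n$ and $T^w=\{u:wu\in T\}$, and $\partial T\subseteq\Lambda^{\mathbb N}$ denotes the set of infinite rays of $T$.

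Let $(y_w)_{w\neq\emptyset}$ be i.i.d.\ random vectors, independent of $T$, which we call the \emph{errors}. They take values in a bounded open set $\Omega\subset\rd$, on which they have a bounded, positive and continuous density. The set $\Omega$ may be arbitrarily small. Define $f_\emptyset=\mathrm{id}$ and $f_{wi}=f_w\circ(\varphi_i+y_{wi})$, and let
\[
\pi(\omega)=\lim_{n\to\infty}f_{\omega|n}(0),\qquad E=\pi(\partial T).
\]
We call $E$ an \emph{affine Galton-Watson fractal}. Almost sure statements about $E$ are conditioned on non-extinction of $T$.

\begin{defn}\label{def:overlap}
The model is \emph{overlapping} if there are letters $a\ne b$ with $\PP[a,b\in W]>0$, rays $\omega,\omega'\in\Lambda^{\mathbb N}$ beginning with $a$ and $b$, and some choice of errors in $\Omega$, for which $\pi(\omega)=\pi(\omega')$.
\end{defn}

We only ask that an overlap be possible; it may have probability zero. If the model is not overlapping, then the first level pieces are disjoint in every realization. If $W=\Lambda$ and $0\in\Omega$, the model is overlapping as soon as $\{\varphi_i\}$ fails the strong separation condition.

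\subsubsection{The index}

Let $\alpha_1(M)\ge\dots\ge\alpha_d(M)$ be the singular values of a matrix $M$, and write $\alpha_k(w)=\alpha_k(A_w)$. The singular value function is $\phi^s=\alpha_1\cdots\alpha_q\alpha_{q+1}^{s-q}$ for $q=\lfloor s\rfloor<d$, and $\phi^s=|\det|^{s/d}$ for $s\ge d$. Let $\delta>0$ be the unique zero of
\[
s\mapsto\lim_{n\to\infty}\frac1n\log\sum_{|u|=n}p_u\phi^s(A_u).
\]

Let $\wh M=\bigoplus_q\wedge^qM$ be the action of $M$ on the Euclidean space $\mathcal V=\bigoplus_{q=0}^d\wedge^q\rd$. Define subspaces of $\mathcal V$ by
\[
U=\Big\{v\in\mathcal V:\ \limsup_{n\to\infty}\frac1n\log\sum_{|u|=n}p_u\|\wh A_u^{\,*}v\|<0\Big\},\qquad Z=U^\perp ,
\]
and put
\[
\eta(M)=\frac{\|\wh M|_Z\|}{\|\wh M\|}\in(0,1],\qquad \eta_k(w)=\eta\Big(\frac{A_w}{\alpha_k(w)}\Big).
\]

\begin{defn}
The \emph{index} $\kappa$ is the largest $k\in\{1,\dots,d\}$ such that
\begin{equation}\label{eq:series}
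\sum_{w\in T}\eta_k(w)^N=\infty\qquad\text{for every }N\ge1 .
\end{equation}
\end{defn}

Proposition \ref{prop:index} shows that $\kappa$ is well defined and almost surely constant, and that $\kappa\ge\min\{\lfloor\delta\rfloor+1,d\}$. It does not depend on the translations or on the law of the errors.

\subsection{Main results}

\subsubsection{Microsets and Assouad dimension}

\begin{thm}\label{thm:main}
Let $E$ be an affine Galton-Watson fractal with index $\kappa$. There is a constant $N$ such that the following hold almost surely.
\begin{enumerate}
\item Every deep microset of $E$ is contained in a union of $N$ affine planes of dimension $\kappa$, and $\dima E\le\kappa$.
\item If the model is overlapping, then some microset of $E$ contains a $\kappa$-dimensional cube, and
\[
\dima E=\kappa .
\]
\end{enumerate}
\end{thm}

In most cases the index can be read from the singular values alone.

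\begin{cor}\label{cor:explicit}
Suppose that the model is overlapping, and let $j=\lfloor\delta\rfloor+1$. The following hold almost surely.
\begin{enumerate}
\item If $j\ge d$, then $\dima E=d$.
\item If $j<d$ and $\alpha_{j+1}(w)/\alpha_j(w)\le C\vartheta^{|w|}$ for all $w$, with $\vartheta<1$, then $\dima E=j$.
\item Suppose that $j<d$ and that the maps $\wedge^{j-1}A_i$ have no common proper non-zero invariant subspace, which is automatic if $\delta<1$. Then $\dima E$ is the largest $k\in\{j,\dots,d\}$ such that
\[
\sum_{w\in T}\Big(\frac{\alpha_k(w)}{\alpha_j(w)}\Big)^N=\infty\qquad\text{for every }N\ge1 .
\]
\end{enumerate}
\end{cor}

The hypothesis in (2) is domination of index $j$, an open condition on the matrices \cite{BG}. The next example shows that the maximality principle of \cite{FMT,Day} does not extend to this setting.

\begin{example}\label{ex:jump}
Take eight maps of $\mathbb R^2$, all with $A_i=\operatorname{diag}(\frac14,\frac15)$ and $t_i=0$. Retain each child independently with probability $p\in(\frac18,1)$. Then $\delta\ge1$ exactly when $p\ge\frac12$, so
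\[
\dima E=\begin{cases}1,&p<1/2,\\ 2,&p\ge1/2.\end{cases}
\]
On the other hand, the support of the law of $E$ does not depend on $p$. Indeed, $E$ is uniformly approximated by the sets $\{f_w(0):w\in T_n,\ T^w\text{ is infinite}\}$, and for every $p$ each non-empty subset of $\Lambda^n$ occurs here with positive probability.
\end{example}

\subsubsection{Quasi-Assouad dimension}

The jump from $\delta$ to $\kappa$ is invisible to the Assouad spectrum.

\begin{thm}\label{thm:qa}
For every affine Galton-Watson fractal, almost surely
\[
\dimh E=\dimq E=\min\{\delta,d\}.
\]
\end{thm}

For the full tree, the value of $\dimh E$ is due to \cite{JPS}. The equality $\dimh=\dimq$ is known for separated stochastically self-similar sets \cite{Tro}, and it fails for one-variable random carpets \cite{FT}.

\begin{rem}
Some overlap is necessary in Theorem \ref{thm:main}(2). A small perturbation of a strongly separated self-similar set is bi-Lipschitz equivalent to it, and so has Assouad dimension $\delta$. For non-overlapping models we prove only the bounds $\min\{\delta,d\}\le\dima E\le\kappa$. The proofs use the errors throughout, and we make no claim about unperturbed systems.
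\end{rem}

\subsection{Structure of the paper}

The idea is as follows. To fill $k$ dimensions at scale $\alpha_k(w)$ inside the cylinder $w$, many of its sub-cylinders must pass through one ball of that radius. For similarities this is an event of fixed probability, so it happens somewhere. In the affine case the sub-cylinders are much longer than the ball, and each must keep a descendant in it for many generations. Roughly speaking, this has bounded cost in the directions recorded by $Z$ and is exponentially unlikely in the others. Each sub-cylinder then costs a power of $\eta_k(w)$, and \eqref{eq:series} is a Borel-Cantelli condition.

Section \ref{sec:prelim} collects estimates on matrices and trees. Section \ref{sec:index} studies the index and builds measures of finite energy in the directions of $Z$. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:remarks} contains the remaining proofs and further examples.

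Several tools are borrowed. The small ball estimate is the transversality estimate of \cite{Fal88,JPS}. The passage from measures on $\Lambda^{\mathbb N}$ to measures on $\partial T$ is due to Lyons \cite{Lyo}. Moments were computed along trees in this model by Falconer \cite{Fal10}. Iterating an overlap to produce a large tangent goes back to \cite{FHOR}. Feng and Xie \cite{FX} used equilibrium states and Oseledets' theorem on exterior powers to study projections of self-affine sets (see also \cite{MS}), and Lemma \ref{lem:rich} is close in spirit to their work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Put $\lambda=\max_i\|A_i\|$ and $\tau=\min_i\alpha_d(A_i)$, and let $B$ be the closed unit ball. After rescaling, we may assume that $\varphi_i+y$ maps $B$ into $B$ for all $i\in\Lambda$ and $y\in\Omega$. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the model and on parameters that have been fixed.

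We write $v\le w$ if $v$ is a prefix of $w$. The parent of $w$ is $w^-$, and $[w]$ is the set of rays that begin with $w$. An \emph{antichain} is a set of pairwise incomparable words. Put $E_w=\pi([w]\cap\partial T)\subseteq f_w(B)$. Let $\cF_n$ be the $\sigma$-algebra generated by $T_0,\dots,T_n$. For $0<r<1$ consider the section
\[
\Pi^k_r=\{w\neq\emptyset:\ \alpha_k(w)\le r<\alpha_k(w^-)\}.
\]
Its words satisfy $\alpha_k(w)\ge\tau r$ and $|w|\lesssim\log(2/r)$. We often use the following observation: if $vi\le w$, then $f_w(0)$ is the sum of $A_vy_{vi}$ and of terms that do not involve $y_{vi}$.

\subsection{Singular values}

Since $\|\wedge^qM\|=\alpha_1(M)\cdots\alpha_q(M)$, we have
\begin{equation}\label{eq:norm}
\|\wh M\|=\prod_{i=1}^d\max\{1,\alpha_i(M)\}.
\end{equation}

\begin{lem}\label{lem:ball}
Let $y$ be an error. For all $M,A\in GL_d(\mathbb R)$, $z\in\rd$ and $L\ge1$,
\[
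\PP[My\in z+B]\lesssim\|\wh M\|^{-1}\lesssim\vol(B\cap M^{-1}B)
\]
and
\[
\PP[My\in z+L(MAB+B)]\lesssim L^d\,\|\wh M\wh A\|/\|\wh M\| .
\]
\end{lem}

\begin{proof}
Use the right singular vectors of $M$ as coordinates. The set $\{x\in\Omega:Mx\in z+B\}$ is contained in a box with sides comparable to $\min\{1,\alpha_i(M)^{-1}\}$, and $B\cap M^{-1}B$ contains such a box. This gives the first line. The second follows because $L(MAB+B)$ is covered by $\lesssim L^d\|\wh M\wh A\|$ unit balls.
\end{proof}

\subsection{Pressure}

Suppose that $F:\Lambda^*\to(0,\infty)$ satisfies $F(uv)\le F(u)F(v)$ and $F(u)\ge c^{|u|}$ for some $c>0$. Its \emph{pressure} is $\cP(F)=\lim\frac1n\log\sum_{|u|=n}p_uF(u)$. For an ergodic shift-invariant measure $\nu$ on $\Lambda^{\mathbb N}$, let $\chi(F,\nu)$ be the almost sure limit of $\frac1n\log F(\omega|n)$. The subadditive variational principle \cite{CFH} states that
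\begin{equation}\label{eq:vp}
\cP(F)=\max_\nu\Big(h(\nu)+\int\log p_{\omega_1}\,d\nu+\chi(F,\nu)\Big),
\end{equation}
where the maximum over ergodic $\nu$ is attained by upper semicontinuity. A maximizer is called an \emph{equilibrium state}. By the Shannon-McMillan-Breiman theorem it satisfies
\begin{equation}\label{eq:smb}
\lim_{n\to\infty}\frac1n\log\frac{\nu[\omega|n]}{p_{\omega|n}}=\chi(F,\nu)-\cP(F)\qquad\text{for $\nu$-a.e.\ }\omega .
\end{equation}

The subspace $U$ is the direct sum of the spaces $U_q=U\cap\wedge^q\rd$. It is invariant under each $\wh A_i^{\,*}$, because $p_i>0$. Hence $Z$ is the direct sum of the spaces $Z_q=Z\cap\wedge^q\rd$, and $\wh A_iZ_q=Z_q$. By the definition of $\delta$,
\begin{equation}\label{eq:Zq}
Z_q\ne\{0\}\iff q\le\delta .
\end{equation}
Let $P$ be the orthogonal projection onto $Z$, and let $D_u:Z\to Z$ be the adjoint of $\wh A_u|_Z$. Then $D_{uv}=D_vD_u$ and $P\wh A_u^{\,*}=D_uP$. Put
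\[
\sigma(u)=\|\wh A_u^{\,*}|_U\|=\|(I-P)\wh A_u\| .
\]
This function is submultiplicative. Since $U_0=\{0\}$ and $U$ has finite dimension, there is a $\theta\in(\lambda,1)$ such that
\begin{equation}\label{eq:sigma}
\sigma(u)\le\lambda^{|u|},\qquad\sum_{|u|=n}p_u\sigma(u)\lesssim\theta^n .
\end{equation}

\begin{lem}\label{lem:pressure}
Let $Y\subseteq Z_q$ be a non-zero subspace that is invariant under all the $D_i$, and let $F_Y(u)=\|D_u|_Y\|$. Then $\cP(F_Y)\ge0$. If $Y=Z_q$, then $F_Y$ has the same pressure as $u\mapsto\|\wedge^qA_u\|$.
\end{lem}

\begin{proof}
On $Y\oplus U_q$ the maps $\wh A_i^{\,*}$ are block triangular, with diagonal blocks $D_i|_Y$ and $\wh A_i^{\,*}|_{U_q}$. The off-diagonal block of a product of $n$ of them is a sum of $n$ terms. Each term is a product of diagonal blocks of one kind, one bounded factor, and diagonal blocks of the other kind. So the pressure of the norm on $Y\oplus U_q$ is the larger of the pressures on $Y$ and on $U_q$. It is non-negative because $Y\not\subseteq U$, while the pressure on $U_q$ is negative (or $U_q=\{0\}$). Both claims follow.
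\end{proof}

\subsection{Galton-Watson trees}

\begin{lem}[Lyons]\label{lem:lyons}
Let $\nu$ be a finite non-zero measure on $\Lambda^{\mathbb N}$ with $\nu[u]\le Cp_u\vartheta^{|u|}$ for all $u$, where $\vartheta<1$. Then there is a measure $m$ on $\partial T$, determined by $T$ and non-zero with positive probability, such that for all $u$
\[
\EE\, m[u]^2\lesssim\sum_{v\ge u}\nu[v]^2/p_v .
\]
\end{lem}

\begin{proof}
For $n\ge|u|$ the sums $\sum_{u\le v\in T_n}\nu[v]/p_v$ form a martingale with mean $\nu[u]$. If $v'$ and $v''$ have longest common prefix $v$, then $\PP[v',v''\in T]\lesssim p_{v'}p_{v''}/p_v$. So the second moments of the martingale satisfy the stated bound, which is finite. Let $m[u]$ be its limit.
\end{proof}

\begin{lem}\label{lem:moments}
Let $\Pi$ be an antichain of non-empty words of length at most $n$. For $u\in\Pi$ let $X_u\in[0,K]$ be a function of $(y_v)_{v\le u}$. Suppose that for every $v\neq\emptyset$,
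\[
\EE\Big[\sum_{v\le u\in T\cap\Pi}X_u\ \Big|\ v\in T,\ (y_{v'})_{v'<v}\Big]\le K .
\]
Then $X=\sum_{u\in T\cap\Pi}X_u$ satisfies $\EE X^m\le m!\,(2|\Lambda|nK)^m$ for every $m\ge1$.
\end{lem}

\begin{proof}
We have $\EE X\le|\Lambda|K$. Fix $u^1,\dots,u^{m}\in\Pi$, and condition on the offspring and the errors at all their prefixes. Every other word of $\Pi$ lies below one of at most $mn|\Lambda|$ words that branch off these $m$ paths. So the conditional expectation of $X$ is at most $mK+mn|\Lambda|K$. Expanding $X^m$ as a sum over $u^1,\dots,u^m$ gives $\EE X^{m+1}\le2m|\Lambda|nK\,\EE X^m$.
\end{proof}

\section{The index and measures of finite energy}\label{sec:index}

We have $\|\wh A_i\|=1$, $\|\wh A_i^{-1}\|\le\tau^{-d}$ and $\wh A_iZ=Z$. Hence multiplying $M$ by $A_i$, on either side, changes $\eta(M)$ by a factor in $[\tau^d,\tau^{-d}]$. So does multiplying $M$ by a scalar in $[1,\tau^{-1}]$. It follows that
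\begin{equation}\label{eq:compare}
\frac{\eta(MA_i)}{\eta(M)}\in[\tau^d,\tau^{-d}],\qquad\frac{\eta_k(iw)}{\eta_k(w)},\ \frac{\eta_k(wi)}{\eta_k(w)}\in[\tau^{2d},\tau^{-2d}].
\end{equation}

\begin{prop}\label{prop:index}
For each $k$ and $N$, the series $\sum_{w\in T}\eta_k(w)^N$ converges with probability $0$ or $1$, conditioned on non-extinction. Condition \eqref{eq:series} holds almost surely for $k=\min\{\lfloor\delta\rfloor+1,d\}$.
\end{prop}

\begin{proof}
By \eqref{eq:compare}, the series converges for $T$ if and only if it converges for every $T^i$ with $i\in T_1$. The probability of convergence is therefore a fixed point of the generating function of $|W|$. So it is either $1$ or the probability of extinction, which proves the first claim.

If $k=1$, then $\eta_k\equiv1$ because $Z_0\ne\{0\}$. If $\delta\ge d$, then $\eta_d\equiv1$ because $Z_d\neq\{0\}$. In the remaining case $q=k-1=\lfloor\delta\rfloor\ge1$, and \eqref{eq:norm} gives
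\[
\eta_k(w)\ge F_{Z_q}(w)/\|\wedge^qA_w\| .
\]
Let $\nu$ be an equilibrium state for $F_{Z_q}$. By Lemma \ref{lem:pressure} and \eqref{eq:vp}, the numerator and the denominator have the same exponent with respect to $\nu$. Thus $\frac1n\log\eta_k(\omega|n)\to0$ for $\nu$-a.e.\ $\omega$. Also, the limit in \eqref{eq:smb} is at most $\log\lambda$. Given $N$, we can therefore restrict $\nu$ to a set of positive measure so that
\[
\nu[u]\le Cp_u\lambda^{|u|/2}\eta_k(u)^N\qquad\text{for all }u .
\]
By the proof of Lemma \ref{lem:lyons}, with positive probability $\sum_{u\in T_n}\nu[u]/p_u$ has a positive limit. On that event the series diverges, and the first claim finishes the proof.
\end{proof}

Let $\varepsilon\in(0,1)$ and $K>0$, and let $v\in Z_q$ be a unit vector. We call a tree \emph{$(v,\varepsilon,K)$-rich} if its boundary carries a probability measure $m$ with
\begin{equation}\label{eq:energy}
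\sum_{u\in\Lambda^*}\frac{m[u]^2\lambda^{\varepsilon|u|}}{\|D_uv\|}\le K .
\end{equation}
This is a closed condition on the tree, by weak compactness and Fatou's lemma.

\begin{lem}\label{lem:rich}
For each $\varepsilon\in(0,1)$ there is a $K$ such that, for every $q$ and every unit vector $v\in Z_q$, the tree $T$ is $(v,\varepsilon,K)$-rich with probability at least $1/K$.
\end{lem}

\begin{proof}
For $q=0$ we have $D_uv=v$, and any probability measure will do. Let $q\ge1$. By compactness it suffices to treat the unit vectors in a neighbourhood of a given unit vector $v_0\in Z_q$.

Let $Y$ be the span of $\{D_xv_0:x\in\Lambda^*\}$, let $\nu_0$ be an equilibrium state for $F_Y$, and put $\chi=\chi(F_Y,\nu_0)$. Apply Oseledets' theorem, in the form given in \cite{Rue}, to $D_{\omega|n}$ acting on $Z_q$. For $\nu_0$-a.e.\ $\omega$ the matrices $(D_{\omega|n}^*D_{\omega|n})^{1/2n}$ converge, and the vectors of growth rate less than $\chi$ form the sum $H(\omega)$ of the eigenspaces of the limit with eigenvalues less than $e^\chi$. By convergence of the spectral projections,
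\[
\liminf_{n\to\infty}\frac1n\log\inf_{v\in C}\|D_{\omega|n}v\|\ge\chi
\]
for every compact $C\subset Z_q\setminus H(\omega)$.

Now $Y\not\subseteq H(\omega)$ by the choice of $\chi$. Hence there are a word $x$ and a closed neighbourhood $O$ of $v_0$ in the unit sphere such that $D_xO\cap H(\omega)=\emptyset$ for a set of $\omega$ of positive measure. Put $\beta(u)=\inf_{v\in O}\|D_uv\|$. By Lemma \ref{lem:pressure}, the limit in \eqref{eq:smb} is at most $\chi$. Restricting $\nu_0$ to a suitable set of positive measure and pushing it forward by $\omega\mapsto x\omega$, we obtain a non-zero measure $\nu$ with
\[
\nu[u]\lesssim p_u\lambda^{-\varepsilon|u|/2}\beta(u)\qquad\text{for all }u .
\]
Since $q\ge1$, we have $\beta(uu')\le\lambda^{|u'|}\beta(u)$. So Lemma \ref{lem:lyons} applies, and
\[
\EE\,m[u]^2\lesssim\sum_{u'}\nu[uu']\,\lambda^{-\varepsilon|uu'|/2}\lambda^{|u'|}\beta(u)\lesssim\nu[u]\,\lambda^{-\varepsilon|u|/2}\beta(u).
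\]
Therefore $\sum_um[u]^2\lambda^{\varepsilon|u|}/\beta(u)$ has finite expectation. On the event $m\neq0$ we normalize $m$, and then we take $K$ large.
\end{proof}

\section{Microsets lie in finitely many planes}\label{sec:upper}

Theorem \ref{thm:main}(1) is trivial if $\kappa=d$. In this section we assume $\kappa<d$, and we put
\[
k=\kappa+1,\qquad\ell(w)=-\log\eta_k(w)\ge0 .
\]
By Proposition \ref{prop:index} we have $k>\delta$, and there is a constant $N_0$ such that almost surely
\begin{equation}\label{eq:conv}
\sum_{w\in T}e^{-N_0\ell(w)}<\infty .
\end{equation}
We do not know that this sum has finite expectation, so we shall work conditionally on $T$. This requires a bound that holds in all descendant trees at once. Fix $\theta_1\in(\theta,1)$, and put $S_n(v)=\sum_{u\in T^v,\,|u|=n}\sigma(u)$.

\begin{lem}\label{lem:uniform}
Let $c>0$. Almost surely there is a $C_T<\infty$, depending on $T$, such that $S_n(v)\le C_T\theta_1^n$ for all $v\in T$ and all $n\ge\max\{1,c\,\ell(v)\}$.
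\end{lem}

\begin{proof}
By \eqref{eq:sigma} and submultiplicativity, Lemma \ref{lem:moments} applies to $\Pi=\Lambda^n$ and $X_u=\sigma(u)$, with $K\lesssim\theta^n$. So $\PP[S_n(\emptyset)>\theta_1^n]$ decays faster than any exponential in $n$.

Call $v\in T$ exceptional if $S_n(v)>\theta_1^n$ for some $n\ge\max\{1,c\,\ell(v)\}$. Given $\cF_{|v|}$, this has probability $\lesssim e^{-N_0\ell(v)}$. For fixed $L$, count the exceptional $v$ for which the part of the sum \eqref{eq:conv} over $|w|\le|v|$ is at most $L$. The latter condition is $\cF_{|v|}$-measurable, so the expected count is $\lesssim L$. By \eqref{eq:conv}, there are almost surely only finitely many exceptional $v$. For each of them, $S_n(v)\le\theta_1^n$ for all large $n$, by the Borel-Cantelli lemma.
\end{proof}

\begin{prop}\label{prop:bounded}
There is a constant $N$ such that the following holds almost surely. For every $L\ge1$ and all small enough $r$, each ball of radius $Lr$ meets at most $N$ of the sets $E_w$ with $w\in\Pi_r^k$.
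\end{prop}

It is essential here that $N$ does not depend on $L$.

\begin{proof}
\emph{Step 1: constants.} Let $w=vw'$ with $g=|w'|\ge1$, and put
\[
M=A_v/\alpha_k(w),\qquad h=\ell(w)+g .
\]
By \eqref{eq:compare}, we have $\ell(v)\le C_1h$ for a constant $C_1$, and $\eta(M)\le\tau^{-dg}e^{-\ell(w)}$. We also have $\alpha_k(M)\ge\lambda^{-g}$. Since $Z_q=\{0\}$ for $q\ge k$, this gives $\eta(M)\le\lambda^g$. A weighted geometric mean of the two bounds yields
\begin{equation}\label{eq:etasmall}
\eta(M)\le e^{-c_1h}
\end{equation}
for a constant $c_1>0$. Choose $c_2>0$ so small that $|\Lambda|^{c_2}\le e^{c_1/2}$ and $\tau^{c_2}\ge\max\{\lambda,e^{-1}\}$. From now on we condition on a tree $T$ that satisfies \eqref{eq:conv} and the conclusion of Lemma \ref{lem:uniform} with $c=c_2/C_1$. We also fix an integer $L$. Implied constants may depend on $T$ and $L$.

\emph{Step 2: one side branch.} For $w\in T$ and $\xi\in B$ consider the target
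\[
\Theta=f_w(\xi)+e^{-\ell(w)}A_wB+2L\tau^{-1}\alpha_k(w)B .
\]
Condition on the errors at the prefixes of $w$, which determine $\Theta$. For $v<w$, let $H_v$ be the event that $E_{vi}$ meets $\Theta$ for some child $vi\not\le w$. These events depend on disjoint families of errors, so they are independent.

Use the notation of Step 1, and put $n=\lceil c_2h\rceil$. If $H_v$ occurs, then $f_{vu}(B)$ meets $\Theta$ for some $u\in T^v$ with $|u|=n$ and $vu_1\not\le w$. By the choice of $c_2$,
\[
e^{-\ell(w)}A_{w'}B\subseteq\tau^{n-1}B\subseteq\tau^{-1}A_uB .
\]
So for a given $u$, this forces $My_{vu_1}$ into a translate of $2L\tau^{-1}(MA_uB+B)$, and the translate does not depend on $y_{vu_1}$. Writing $\wh M=\wh MP+\wh M(I-P)$, we see that
\[
\|\wh M\wh A_u\|/\|\wh M\|\le\eta(M)+\sigma(u).
\]
Note that $n\ge c\,\ell(v)$. By Lemma \ref{lem:ball}, \eqref{eq:etasmall} and Lemma \ref{lem:uniform},
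\[
\PP[H_v]\lesssim|\Lambda|^n\eta(M)+S_n(v)\lesssim e^{-c_1h/2}+\theta_1^{c_2h}\lesssim e^{-c_3h},
\]
where $c_3>0$ depends only on the model. Summing over $g$ gives $\sum_{v<w}\PP[H_v]\lesssim e^{-c_3\ell(w)}$.

\emph{Step 3: many side branches.} Choose an integer $N_1$ with $c_3N_1-d\ge N_0$. For each $w$ fix an $e^{-\ell(w)}$-dense subset of $B$ with $\lesssim e^{d\ell(w)}$ points. Call $w$ bad if, for some $\xi$ in this set, at least $N_1$ of the events $H_v$ occur. By independence,
\[
\PP[w\text{ is bad}]\lesssim e^{d\ell(w)}e^{-c_3N_1\ell(w)}\le e^{-N_0\ell(w)} .
\]
By \eqref{eq:conv}, almost surely only finitely many $w\in T$ are bad.

Suppose that a ball of radius $Lr$ meets more than $N=|\Lambda|^{N_1}$ sets $E_w$ with $w\in\Pi_r^k$. In the finite tree spanned by these words, some leaf $w$ has at least $N_1$ ancestors at which the tree branches. Pick a point of $E_w$ in the ball, and let $\xi$ be the point of the dense set nearest to its preimage under $f_w$. Since $r\le\alpha_k(w)/\tau$, the ball lies in the target $\Theta$. Hence $w$ is bad, which is impossible for small $r$.
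\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
For $w\in\Pi_r^k$, the ellipsoid $f_w(B)$ lies within distance $r$ of an affine $\kappa$-plane. So, for every $L$ and all small enough $R$, each set $E\cap B(x,R)$ lies within distance $R/L$ of $N$ such planes. The planes that meet a given compact set form a compact family. Letting $R\to0$ and then $L\to\infty$, we obtain the claim on deep microsets.

Moreover, for all small $R$ we have $N_{R/L}(E\cap B(x,R))\le C_dNL^\kappa$. Iterating this bound gives $\dima E\le\kappa+\log(C_dN)/\log L$. Now let $L\to\infty$.
\end{proof}

\section{A microset that contains a cube}\label{sec:lower}

In this section the model is overlapping, and $a,b$ are the letters in Definition \ref{def:overlap}.

\subsection{From one overlap to many}

\begin{lem}\label{lem:contact}
For each $N$ there are $z\in\rd$, $\rho\in(0,1)$ and an antichain $\{u_1,\dots,u_N\}$ with the following properties.
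\begin{enumerate}
\item $\PP[u_1,\dots,u_N\in T]>0$, and $\|A_{u_l}\|\le\rho/10$ for all $l$.
\item The law of $(f_{u_1}(0),\dots,f_{u_N}(0))$ dominates a positive multiple of Lebesgue measure on $B(z,\rho)^N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega,\omega'$ be the rays in Definition \ref{def:overlap}. Let $(\zeta_n)$ and $(\zeta_n')$ be the errors chosen along them, and let $z_0$ be their common image. Take $\rho_0\in(0,1)$ with $\zeta_1'+2\rho_0B\subset\Omega$, and take $m$ with $2\lambda^m\le\rho_0$. Put $x=\omega|m$, and let $z$ be the fixed point of
\[
f=(\varphi_{\omega_1}+\zeta_1)\circ\dots\circ(\varphi_{\omega_m}+\zeta_m).
\]
Both $z$ and $z_0$ lie in $f(B)$, so $\|z-z_0\|\le\rho_0$.

Consider the rays $x^{l-1}\omega'$ for $1\le l\le N$. They leave the path $x^N$ at the distinct nodes $v_l=x^{l-1}b$. We assign reference values to the errors. Along $x^N$ we repeat $\zeta_1,\dots,\zeta_m$ periodically. Along the $l$-th ray, starting at $v_l$, we use $\zeta_1'+z-z_0,\zeta_2',\zeta_3',\dots$. With these values the image of the $l$-th ray is $f^{l-1}(z)=z$.

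Put $\rho=\tau^{mN}\rho_0/2$, choose $n$ with $\lambda^n\le\rho/10$, and let $u_l=x^{l-1}(\omega'|n)$. In the tree spanned by these words, each internal node has either one child or the two children $a,b$. This gives (1).

With positive probability, the errors on this finite tree other than $y_{v_1},\dots,y_{v_N}$ are so close to their reference values that $\|f_{u_l}(0)-z\|\le\rho$ whenever $y_{v_l}$ takes its reference value. Condition on such errors. The density of $y_{v_l}$ is bounded below within distance $\rho_0$ of its reference value. As $y_{v_l}$ ranges over this ball, the point $f_{u_l}(0)$ moves affinely and covers $B(z,\rho)$, while the other $N-1$ points stay fixed. This gives (2).
\end{proof}

\subsection{A second moment estimate}

Fix an integer $n\ge2$ and put $N=n^\kappa$. Take $z,\rho,u_1,\dots,u_N$ from Lemma \ref{lem:contact}, and take $K$ from Lemma \ref{lem:rich} with $\varepsilon=1/N$. Put $\gamma=\rho/(10dn)$. Implied constants may depend on these choices, but not on the word $w$ below.

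For $w\in\Lambda^*$ put $M=A_w/\alpha_\kappa(w)$. Let $z_1,\dots,z_N$ be the points of the grid $\gamma\{0,\dots,n-1\}^\kappa$, drawn in the span of the first $\kappa$ left singular vectors of $M$. Then
\[
\|M^{-1}z_l\|\le\|z_l\|\le\rho/10 .
\]
We say that $w$ is \emph{successful} if some translate of this grid lies within distance $\gamma$ of $Mf_w^{-1}(E_w)$. The last set is a translate of $E_w/\alpha_\kappa(w)$. Given $T$, success depends only on the errors strictly below $w$.

For each $l$ put $M_l=MA_{u_l}$. Choose a unit vector $e$, in a single summand $\wedge^q\rd$, with $\|P\wh M_l^{\,*}e\|=\|\wh M_l|_Z\|$. Let $v_{w,l}\in Z_q$ be the unit vector in the direction of $P\wh M_l^{\,*}e$. Since $P\wh A_u^{\,*}=D_uP$, for every word $u$ we have
\begin{equation}\label{eq:psilower}
\Psi_l(u):=\frac{\|\wh M_l\wh A_u\|}{\|\wh M\|}\ge\frac{\|\wh M_l|_Z\|}{\|\wh M\|}\,\|D_uv_{w,l}\|\gtrsim\eta_\kappa(w)\,\|D_uv_{w,l}\| .
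\end{equation}
We say that $w$ is \emph{fertile} if, for each $l$, we have $wu_l\in T$ and the tree $T^{wu_l}$ is $(v_{w,l},1/N,K)$-rich. By Lemmas \ref{lem:rich} and \ref{lem:contact},
\begin{equation}\label{eq:fertile}
\PP[w\text{ is fertile}\mid\cF_{|w|}]\gtrsim1\qquad\text{on the event }w\in T .
\end{equation}

\begin{prop}\label{prop:success}
If $w$ is fertile, then $\PP[w\text{ is successful}\mid T]\gtrsim\eta_\kappa(w)^N$.
\end{prop}

\begin{proof}
Condition on $T$, and let $m_l$ be a measure on $\partial T^{wu_l}$ as in \eqref{eq:energy}. Put $\xi_l=f_w^{-1}f_{wu_l}(0)$, and define $\pi_l$ by
\[
f_w^{-1}\pi(wu_l\omega)=\xi_l+\pi_l(\omega).
\]
Then $\|\pi_l(\omega)\|\le\rho/10$. The vector $(\xi_l)$ and the maps $\pi_1,\dots,\pi_N$ are independent. By Lemma \ref{lem:contact}(2), at the cost of a constant factor we may assume that $(\xi_l)$ is uniform on $B(z,\rho)^N$.

Let $\Delta=\gamma(B\cap M^{-1}B)$, and let $g_l$ be the convolution of $(\pi_l)_*m_l$ with $\mathbf 1_\Delta/\vol\Delta$. This is a probability density supported in $\frac\rho5B$. Put
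\[
X=\int_{B(z,\rho/2)}\prod_{l=1}^Ng_l(x+M^{-1}z_l-\xi_l)\,dx .
\]
If $X>0$, then for some $x$ all the points $x+M^{-1}z_l$ lie in $f_w^{-1}(E_w)+\Delta$, and so $w$ is successful. Integrating over the $\xi_l$ shows that $\EE X$ is a positive constant. In the same way, and by H\"older's inequality,
\begin{equation}\label{eq:holder}
\EE X^2\lesssim\int\prod_{l=1}^NG_l(x)\,dx\le\prod_{l=1}^N\|G_l\|_{L^N},\qquad G_l(x)=\EE\int g_l(x')g_l(x'+x)\,dx' .
\end{equation}

We have $G_l=\iint G_{\omega,\omega'}\,dm_l(\omega)\,dm_l(\omega')$. Here $G_{\omega,\omega'}$ is the density of $\pi_l(\omega)-\pi_l(\omega')+\zeta-\zeta'$, where $\zeta,\zeta'$ are uniform on $\Delta$ and independent of each other and of the errors. Let $n_0\ge0$ be least with $\lambda^{n_0}\|M\|\le1$. Let $u$ be the longest common prefix of $\omega|n_0$ and $\omega'|n_0$. We claim that
\[
\|G_{\omega,\omega'}\|_\infty\lesssim\Psi_l(u)^{-1}.
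\]
By Lemma \ref{lem:ball}, $1/\vol\Delta\lesssim\|\wh M\|$. If $|u|=n_0$, then $\|\wh M_l\wh A_u\|=1$, and the claim follows from the density of $\zeta$ alone. If $|u|<n_0$, then the rays separate at $u$. So $\pi_l(\omega)-\pi_l(\omega')$ has an independent summand $A_{u_l}A_uy$, where $y$ is an error. The density of $A_{u_l}A_uy+\zeta$ at $x$ is at most $\PP[M_lA_uy\in Mx+B]/\vol\Delta$, and Lemma \ref{lem:ball} gives the claim.

Since $G_{\omega,\omega'}$ has integral $1$, its $L^N$ norm is $\lesssim\Psi_l(u)^{-1+1/N}$. Moreover, \eqref{eq:norm} gives
\[
\Psi_l(u)\le\max\{\|M\|^{-1},\lambda^{|u|}\}\le\lambda^{|u|-1}\qquad\text{for }|u|\le n_0 .
\]
Combining this with \eqref{eq:psilower} and \eqref{eq:energy}, we get
\[
\|G_l\|_{L^N}\lesssim\sum_{|u|\le n_0}\frac{m_l[u]^2\lambda^{|u|/N}}{\Psi_l(u)}\lesssim\eta_\kappa(w)^{-1}.
\]
By \eqref{eq:holder}, $\PP[X>0]\ge(\EE X)^2/\EE X^2\gtrsim\eta_\kappa(w)^N$.
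\end{proof}

\subsection{Independent trials}

Successes at comparable words are not independent, so we need the divergence in \eqref{eq:series} to occur along antichains. This is possible because \eqref{eq:series} holds for every exponent.

\begin{lem}\label{lem:antichain}
Almost surely on non-extinction, there are antichains $\mathcal A$ of fertile words for which $\sum_{w\in\mathcal A}\eta_\kappa(w)^N$ is arbitrarily large.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the set of $w$ such that both $wa$ and $wb$ are fertile. By \eqref{eq:fertile} and independence, $\PP[w\in\mathcal D\mid\cF_{|w|}]\gtrsim1$ on the event $w\in T$. Give each word $w$ the weight $\eta_\kappa(w)^{2N+1}$. We first show that $\mathcal D$ has infinite weight.

Condition on $x\in T$, and let $L\ge1$. Collect the generations of $T$ below $x$, starting with $x$ itself, and stop when their total weight reaches $L$. Let $\mathcal S$ be the set collected. The event $w\in\mathcal S$ is $\cF_{|w|}$-measurable. The weight of $\mathcal S$ is always $\lesssim L$, by \eqref{eq:compare}. It is almost surely at least $L$ when $T^x$ is infinite, by \eqref{eq:series} and \eqref{eq:compare}. So the weight of $\mathcal S\cap\mathcal D$ is $\lesssim L$ and has expectation $\gtrsim L$. It therefore exceeds $cL$ with probability at least $c$, where $c>0$ is independent of $x$ and $L$.

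Let $L\to\infty$. We find that, given $\cF_m$ with $T_m\neq\emptyset$, the set $\mathcal D$ has infinite weight with probability at least $c$. By L\'evy's zero-one law, it has infinite weight almost surely on non-extinction.

Now suppose that the sums in the statement are bounded, and let $\mathcal D_t=\{w\in\mathcal D:\eta_\kappa(w)\ge t\}$. An antichain in $\mathcal D_t$ gives an antichain of fertile words $wa$, so it has $O(t^{-N})$ elements by \eqref{eq:compare}. Given a finite chain in $\mathcal D_t$, choose for each member $w$ one of $wa,wb$ that is not a prefix of the longest member. This also gives an antichain of fertile words, so chains have $O(t^{-N})$ elements too. Hence $|\mathcal D_t|=O(t^{-2N})$. Summing over dyadic $t$ shows that $\mathcal D$ has finite weight, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Given $T$, successes along an antichain are independent. By Proposition \ref{prop:success} and Lemma \ref{lem:antichain}, almost surely there is a successful word for every $n$. So for every $n$ there is a $\kappa$-dimensional cube, of diameter at most $1/10$, each point of which is within $O(1/n)$ times this diameter of $E$.

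Let $\psi_n$ be the homothety that maps this cube to one of diameter $1/2$, centred at the centre of $Q$. Along a subsequence, both the image cubes and the sets $Q\cap\psi_n(E)$ converge. The resulting microset contains the limit cube. Thus $\dima E\ge\kappa$, and part (1) gives equality.
\end{proof}

\section{Some consequences and the quasi-Assouad dimension}\label{sec:remarks}

\subsection{Computing the index}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
By Theorem \ref{thm:main} it suffices to compute $\kappa$. Proposition \ref{prop:index} gives (1), and it gives $\kappa\ge j$ in the other two cases. For $k\ge j$, \eqref{eq:norm} and \eqref{eq:Zq} show that
\[
\eta_k(w)\le\prod_{i=j}^k\frac{\alpha_k(w)}{\alpha_i(w)},
\]
with equality if $Z_{j-1}=\wedge^{j-1}\rd$. The product lies between $(\alpha_k(w)/\alpha_j(w))^d$ and $\alpha_k(w)/\alpha_j(w)$. In case (2) it decays exponentially in $|w|$ for $k>j$, so \eqref{eq:series} fails for these $k$. In case (3) the non-zero invariant subspace $Z_{j-1}$ is all of $\wedge^{j-1}\rd$, so equality holds.
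\end{proof}

In the next two examples the tree is full and all $t_i$ are $0$. We assume $0\in\Omega$, so that the model is overlapping. The first example shows that a lack of domination does not force full Assouad dimension.

\begin{example}
Let $A_i=rG_i$, where $G_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $G_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $0<r\le\frac12$. The sum $\sum_{|w|=n}\|G_w\|$ is comparable to $\|(G_1+G_2)^n\|=3^n$, so $\delta\ge1$ exactly when $r\ge\frac13$. The $G_w$ are distinct integer matrices, and $\alpha_2(w)/\alpha_1(w)=\|G_w\|^{-2}$. Hence $\sum_w(\alpha_2(w)/\alpha_1(w))^3<\infty$. Thus $\dima E=1$ for $r<\frac13$, and $\dima E=2$ for $r\ge\frac13$.
\end{example}

The second shows that the subspace $Z$ cannot be dispensed with.

\begin{example}
Let $A_1=A_2=\operatorname{diag}(\frac12,\frac18,\frac1{16})$ and $A_3=\operatorname{diag}(\frac1{16},\frac18,\frac1{16})$. Then $Z=\wedge^0\mathbb R^3\oplus\mathbb Re_1$, so $j=2$. We have $\eta_3(w)=2^{-|w|}$, and therefore $\dima E=2$. Yet $\alpha_2=\alpha_3$ for all powers of $A_3$, so the series in Corollary \ref{cor:explicit}(3) diverges for $k=3$.
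\end{example}

\subsection{Quasi-Assouad dimension}

\begin{proof}[Proof of Theorem \ref{thm:qa}]
For the upper bound we may assume $\delta<d$. Fix $s\in(\delta,d)$ and put $k=\lceil s\rceil$, so that $\sum_up_u\phi^s(A_u)<\infty$. Let $0<r<R\le1$ and $x\in\rd$. For $u\in\Pi^k_r$ put
\[
n_u=\prod_{i<k}\frac{\min\{\alpha_i(u),R\}}r\le(R/r)^s .
\]
Let $X_u=n_u$ if $f_u(B)$ meets $B(x,R)$, and let $X_u=0$ otherwise. Then
\[
N_r(E\cap B(x,R))\lesssim X:=\sum_{u\in T\cap\Pi_r^k}X_u .
\]
Suppose that $u=vu'$ with $v\neq\emptyset$. Apply Lemma \ref{lem:ball} to the error $y_v$, with $M=A_{v^-}/R$. By \eqref{eq:norm}, and since $\|\wh M\|\ge\phi^s(M)$,
\[
\EE[X_u\mid(y_{v'})_{v'<v}]\lesssim\frac{\prod_{i<k}(\alpha_i(u)/r)}{\|\wh M\|}\lesssim\frac{r^{-s}\phi^s(A_u)}{R^{-s}\phi^s(A_{v^-})}\le\Big(\frac Rr\Big)^s\phi^s(A_{u'}).
\]
So Lemma \ref{lem:moments} applies, with $K\lesssim(R/r)^s$ and $n\lesssim\log(2/r)$. For each $\varepsilon>0$, the probability that $X>r^{-\varepsilon}(R/r)^s$ therefore decays faster than any power of $r$, uniformly in $x$ and $R$. Take a union bound over dyadic $r$ and $R$, and over $x$ in a finite $r$-dense subset of $B$ with $\lesssim r^{-d}$ points. It follows that almost surely there is a $C$ with
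\[
N_r(E\cap B(x,R))\le Cr^{-\varepsilon}(R/r)^s\qquad\text{for all $x$ and all }0<r<R\le1 .
\]
Since $\varepsilon$ is arbitrary, $\dimq E\le s$.

The lower bound is the energy argument of \cite{Fal88,JPS}. Let $0<s<\min\{\delta,d\}$ be a non-integer. By \eqref{eq:smb}, a restriction $\nu$ of an equilibrium state for $\phi^s$ satisfies $\nu[u]\le Cp_u\phi^s(A_u)\vartheta^{|u|}$ with $\vartheta<1$. The measure $m$ of Lemma \ref{lem:lyons} then satisfies
\[
\EE\,m[u]^2\lesssim\nu[u]\,\phi^s(A_u)\,\vartheta^{|u|}.
\]
In particular, it has no atoms. If two rays have longest common prefix $u$, then Lemma \ref{lem:ball} gives
\[
\EE\|\pi(\omega)-\pi(\omega')\|^{-s}\lesssim\int_0^\infty\prod_{i=1}^d\min\Big\{1,\frac r{\alpha_i(u)}\Big\}\frac{dr}{r^{s+1}}\lesssim\frac1{\phi^s(A_u)} .
\]
So $\pi_*m$ has finite expected $s$-energy, and $\dimh E\ge s$ with positive probability. As in Proposition \ref{prop:index}, the unconditioned probability of $\dimh E<s$ is a fixed point of the generating function of $|W|$. It must therefore be the probability of extinction.
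\end{proof}

\begin{rem}
Suppose that the model is overlapping and $\delta<d$. The microset in Section \ref{sec:lower} was obtained by homotheties, and its dimension is $\kappa>\delta=\dimh E$. So $E$ is almost surely neither homogeneous in the sense of \cite{Fur} nor weakly homogeneous in the sense of \cite{Day}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ABK} R. Anttila, B. B\'ar\'any and A. K\"aenm\"aki, \emph{Slices of the Takagi function}, arXiv:2305.08181.
\bibitem{BKR} B. B\'ar\'any, A. K\"aenm\"aki and E. Rossi, \emph{Assouad dimension of planar self-affine sets}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{BKY} B. B\'ar\'any, A. K\"aenm\"aki and H. Yu, \emph{Finer geometry of planar self-affine sets}, arXiv:2107.00983.
\bibitem{BG} J. Bochi and N. Gourmelon, \emph{Some characterizations of domination}, Math. Z. 263 (2009).
\bibitem{CFH} Y.-L. Cao, D.-J. Feng and W. Huang, \emph{The thermodynamic formalism for sub-additive potentials}, Discrete Contin. Dyn. Syst. 20 (2008).
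\bibitem{Day} Y. Dayan, \emph{On microsets, Assouad dimension and lower dimension of random fractals, and Furstenberg's homogeneity}, arXiv:2201.02059.
\bibitem{Fal88} K. J. Falconer, \emph{The Hausdorff dimension of self-affine fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988).
\bibitem{Fal10} K. J. Falconer, \emph{Generalized dimensions of measures on almost self-affine sets}, Nonlinearity 23 (2010).
\bibitem{FM} K. J. Falconer and J. Miao, \emph{Random subsets of self-affine fractals}, Mathematika 56 (2010).
\bibitem{FX} D.-J. Feng and Y.-H. Xie, \emph{Dimensions of orthogonal projections of typical self-affine sets and measures}, arXiv:2502.04000.
\bibitem{Fra} J. M. Fraser, \emph{Assouad Dimension and Fractal Geometry}, Cambridge University Press, 2020.
\bibitem{FHOR} J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson, \emph{On the Assouad dimension of self-similar sets with overlaps}, Adv. Math. 273 (2015).
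\bibitem{FMT} J. M. Fraser, J. J. Miao and S. Troscheit, \emph{The Assouad dimension of randomly generated fractals}, Ergodic Theory Dynam. Systems 38 (2018).
\bibitem{FT} J. M. Fraser and S. Troscheit, \emph{The Assouad spectrum of random self-affine carpets}, arXiv:1805.04643.
\bibitem{Fur} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008).
\bibitem{JPS} T. Jordan, M. Pollicott and K. Simon, \emph{Hausdorff dimension for randomly perturbed self affine attractors}, Comm. Math. Phys. 270 (2007).
\bibitem{KOR} A. K\"aenm\"aki, T. Ojala and E. Rossi, \emph{Rigidity of quasisymmetric mappings on self-affine carpets}, Int. Math. Res. Not. (2018).
\bibitem{Lyo} R. Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. 18 (1990).
\bibitem{Mac} J. M. Mackay, \emph{Assouad dimension of self-affine carpets}, Conform. Geom. Dyn. 15 (2011).
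\bibitem{MS} I. D. Morris and \c{C}. Sert, \emph{Projections of self-affine fractals}, arXiv:2502.04001.
\bibitem{Rue} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES 50 (1979).
\bibitem{Tro} S. Troscheit, \emph{The quasi-Assouad dimension for stochastically self-similar sets}, arXiv:1709.02519.
\end{thebibliography}
\end{document}
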